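\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Randomized vs.\ Deterministic Separation\\
in Time-Space Tradeoffs of Multi-Output Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Yu and Zhan that randomness polynomially
improves the time-space tradeoff of oblivious branching programs for a total
multi-output function. For their problem \textsc{$(n,p)$-Non-Occurring Elements},
and every prime $p$ dividing $n$, we show that:
\begin{itemize}
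  \item Space $O(\log n)$ and time $O(n+(n/p)^2\log n)$ suffice for a randomized
  oblivious program that reads its random bits once and errs with probability at
  most $2/n$;
  \item Deterministic oblivious programs with space $S$ and time $T$ need
  $T^2(S+1)\geq n^3/(36p)$.
\end{itemize}
The algorithm tests its input with a single evaluation of a univariate polynomial,
in place of a repeated Reed--Muller test. The lower bound keeps the hidden blocks of
Yu and Zhan, and analyzes them with one inequality on the expected number of outputs.
Each half of the proof takes about half a page, and each gives a slightly stronger
bound than the original.
\end{abstract}

\section{Introduction}

A program with little memory has to reread its input, and a time-space tradeoff
measures how often. For functions with many outputs, polynomial tradeoffs have been
known since the work of Borodin and Cook on sorting \cite{BC82}; see also
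\cite{Bea91,MW19}. Their method cuts a branching program into short stages and shows
that, on a random input, a stage is unlikely to produce many correct outputs. The
input distribution is fixed before the program is, so the resulting bounds apply to
randomized programs too, and cannot show that randomness helps.

Yu and Zhan \cite{YZ24} showed that randomness does help \emph{oblivious} programs,
whose query positions do not depend on the input. Their idea was to fit the hard
distribution to the queries of the deterministic program, and they introduced the
following total function for the purpose.

\begin{definition}[\cite{YZ24}]
Fix an integer $n>1$ and a prime $p$ dividing $n$. Call
$X=(x_1,\ldots,x_n)\in[n]^n$ \emph{$p$-divisible} if the multiplicity of every value
in $X$ is divisible by $p$. The function \textsc{$(n,p)$-Non-Occurring Elements}, or
\textsc{$(n,p)$-NOE}, maps $X$ to the set $[n]\setminus\{x_1,\ldots,x_n\}$ if $X$ is
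$p$-divisible, and to $\varnothing$ if it is not.
\end{definition}

We reprove their main theorem, in the following form.

\begin{theorem}\label{thm:main}
The function \textsc{$(n,p)$-NOE} has a randomized oblivious branching program with
one-way access to random bits, space $O(\log n)$ and time $O(n+(n/p)^2\log n)$, which
is correct on each input with probability at least $1-2/n$. Every deterministic
oblivious branching program for it, with space $S$ and time $T$, has $T\geq n$ and
\[T^2(S+1)\geq \frac{n^3}{36p}.\]
\end{theorem}

The bounds in \cite[Theorem 1.1]{YZ24} are time $\max\{1,n/p^2\}\cdot O(n\log n)$,
with the same space, error and access to randomness, and
$T^2(S+\log T)\geq\Omega(n^3/p)$. Theorem~\ref{thm:main} implies both, since
$\log T\geq\log n\geq1$. Its proof is in Section~\ref{sec:proof}.

\begin{remark}
For $n=p^2$, randomized time $O(n\log n)$ and space $O(\log n)$ stand against the
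deterministic bound $T^2(S+1)=\Omega(n^{2.5})$. For $n=p\lceil p/\log p\rceil$, the
randomized time drops to $O(n)$, while
$T^2(S+1)=\Omega(n^{2.5}/\sqrt{\log n})$.
\end{remark}

\subsection{Comparison with the Original Proof}

The only earlier proof we know of is that of \cite{YZ24}, and we compare with its
arXiv version. Two of its ideas are kept here: finding the next occurring value by
sampling, and reserving for each stage some blocks of equal entries that the stage
does not read. The rest is replaced.

To test $p$-divisibility, Yu and Zhan work over $\F_p$, which may be a small field.
They therefore write each value in base $\sqrt p$, turn its digits into a
multivariate monomial, apply the Schwartz--Zippel lemma, and repeat the test
$O(\log n)$ times. However, the test needs only \emph{characteristic} $p$. Over an
extension field of size at least $n^2$, it becomes the single equation
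$\sum_i\beta^{x_i}=0$ for a random $\beta$, and all four steps disappear. This also
treats all primes alike. The rejection probability $1-2p^{-1/2}\log n$ of
\cite[Lemma 3.1]{YZ24} is vacuous for $p\leq4\log^2n$, although that does not affect
their main case $n=p^2$.

For the lower bound, they set a threshold on the number of outputs, select a stage
that reaches the threshold with noticeable probability, and bound this probability by
a union bound over vertices. We need no threshold, no selected stage and no union
bound. If a stage has $r$ hidden blocks, then a vertex from which it outputs $y$
values is reached with probability at most $2^{-ry/n}$. Since a vertex has at most
$S$ bits of entropy, \emph{every} stage outputs at most $nS/r$ values on average, and
it remains to add up. The term $\log T$ was the cost of selecting a stage, so it
disappears as well.

\subsection{Related Works}

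\paragraph{Fingerprinting.}
Evaluating a polynomial at a random point is a standard way to test whether a
streamed vector is zero. Rudra and Uurtamo \cite{RU10} do so over an extension field
to test membership in a linear code, and our divisibility test is an instance of
their method.

\paragraph{Avoiding a Hidden Set.}
A stage has to name values outside a set that it cannot see, with the help of $S$
bits. This is essentially the subset avoidance game of Chakrabarti, Ghosh and Stoeckl
\cite{CGS22}. The inequality we use for it is an in-expectation form of the Occam's
razor bound of Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW87}. Fixing the
rest of the input and then bounding an entropy is also familiar from the information
transfer method of P\u{a}tra\c{s}cu and Demaine \cite{PD06}. We claim none of these
tools as new; our contribution is the shorter proof that they give. No result from
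the papers cited is used below.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\log$ has base $2$. We use three textbook facts:
there is a field $\F_q$ for each prime power $q$, a nonzero polynomial of degree at
most $n$ over a field has at most $n$ roots, and a distribution $\pi$ on at most
$2^S$ points has entropy $\sum_v\pi(v)\log(1/\pi(v))\leq S$.

\paragraph{Branching Programs.}
The model is that of \cite{YZ24}. A deterministic oblivious program with time $T$ and
space $S$ is a layered graph with one start vertex, at most $T+1$ layers, and at most
$2^S$ vertices per layer. Each layer except the last is assigned one position
$i\in[n]$. Each of its vertices has $n$ edges into the next layer, and the
computation follows the one indexed by $x_i$.

A randomized oblivious program is a distribution over such programs. It has
\emph{one-way access} to random bits if its layers are chosen independently, so that
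any bits needed later must be remembered in the current vertex. To \emph{draw} from a
set of size $K$, we read $\lceil\log K\rceil$ fresh fair bits and reduce the resulting
number modulo $K$. Each element then has probability between $1/(2K)$ and $2/K$.

\paragraph{Multi-Output Functions.}
Each edge carries a subset of $[n]$, possibly empty, and the output of the program is
the union of the subsets along the computation path. A $p$-divisible input has at
most $n/p\leq n/2$ distinct values, so its correct output has at least $n/2$
elements.

\section{Polynomial Separation for Oblivious Computation}\label{sec:proof}

The two halves of Theorem~\ref{thm:main} are Lemmas~\ref{lem:upper}
and~\ref{lem:lower}.

\subsection{Randomized Oblivious Upper Bound}

\begin{lemma}\label{lem:upper}
A randomized oblivious program with one-way access to random bits computes
\textsc{$(n,p)$-NOE} in space $O(\log n)$ and time $O(n+(n/p)^2\log n)$, with error
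probability at most $2/n$.
\end{lemma}

\begin{proof}
Let $q$ be the least power of $p$ with $q\geq n^2$, so that $q\leq n^3$, and let
$m=\lceil4(n/p)\ln n\rceil$. The program has two steps.
\begin{enumerate}
  \item Draw $\beta\in\F_q$ and compute $\sum_{i=1}^n\beta^{x_i}$ in one pass. Set
  $j=0$ if the sum is zero, and $j=n+1$ otherwise.
  \item Repeat for $n/p+1$ rounds: draw and query $m$ positions, one at a time. Let
  $j'$ be the least answer above $j$, or $n+1$ if there is none. Output the integers
  strictly between $j$ and $j'$, and set $j=j'$.
\end{enumerate}
There are $n+(n/p+1)m$ queries, at positions that do not depend on $X$. A vertex
holds either $\beta$ and a partial sum, or $j$ and a running minimum, which is
$O(\log n)$ bits. Each random bit is read once.

The sum in Step 1 is $f(\beta)$, where $f(z)=\sum_{c=1}^n w_cz^c\in\F_q[z]$ and $w_c$
is the multiplicity of $c$ in $X$. As $\F_q$ has characteristic $p$, the polynomial
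$f$ is zero exactly when $X$ is $p$-divisible.

If $X$ is not $p$-divisible, then $f$ has at most $n$ roots. So, except with
probability $2n/q\leq2/n$, Step 1 sets $j=n+1$ and nothing is output.

If $X$ is $p$-divisible, Step 1 sets $j=0$. Let $c_1<\cdots<c_d$ be the values in
$X$, where $d\leq n/p$. Each fills at least $p$ positions, so round $t$ misses $c_t$
with probability at most $(1-p/(2n))^m\leq n^{-2}$. Hence, except with probability
$1/n$, round $t$ sees $c_t$ for all $t\leq d$. In that case $j$ runs through
$0,c_1,\ldots,c_d,n+1$, and the output consists of the gaps in this sequence, as
required.
\end{proof}

\subsection{Deterministic Oblivious Lower Bound}

\begin{lemma}\label{lem:lower}
If a deterministic oblivious program computes \textsc{$(n,p)$-NOE} in space $S$ and
time $T$, then $T\geq n$ and $T^2(S+1)\geq n^3/(36p)$.
\end{lemma}

\begin{proof}
Changing any one entry of $(1,\ldots,1)$ changes the correct output, so every
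position is queried and $T\geq n$. Cut the program into
$\ell=\lceil2T/n\rceil\leq3T/n$ stages of at most $\lceil n/2\rceil$ queries each,
and let $r=\lfloor n/(2\ell p)\rfloor$.

Every stage leaves at least $\lfloor n/2\rfloor\geq\ell rp$ positions unread. So we
can greedily give each stage $r$ blocks of $p$ positions that it does not read, with
all $\ell r$ blocks disjoint. Fill each block with $p$ copies of an independent
uniform value from $[n]$, and all remaining positions with $1$. The resulting input
is always $p$-divisible.

Let $Y_k$ be the set output during stage $k$, and condition on the values in the
blocks of all the other stages. This fixes everything that stage $k$ reads, so
$Y_k=Y(v)$ is a function of the vertex $v$ at which the stage starts. Let $\pi(v)$ be
the conditional probability of reaching $v$. By correctness, $v$ can be reached only
if the $r$ values in the blocks of stage $k$ all lie outside $Y(v)$. Therefore
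\[\pi(v)\leq\left(1-\frac{|Y(v)|}{n}\right)^r\leq2^{-r|Y(v)|/n}.\]
Taking logarithms and averaging over $v\sim\pi$ gives
\[\frac rn\,\E|Y_k|\leq\sum_v\pi(v)\log\frac1{\pi(v)}\leq S.\]
This holds under every conditioning, hence also without conditioning. Since always
$\sum_k|Y_k|\geq n/2$, summing over the stages yields $r/2\leq\ell S$. Thus
$n/(2\ell p)<r+1\leq2\ell(S+1)$, that is,
\[\frac np<4\ell^2(S+1)\leq\frac{36\,T^2(S+1)}{n^2}.\qedhere\]
\end{proof}

\begin{thebibliography}{BEHW87}

\bibitem[BC82]{BC82}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of computation.
\emph{SIAM Journal on Computing}, 11(2):287--297, 1982.

\bibitem[Bea91]{Bea91}
P.~Beame.
A general sequential time-space tradeoff for finding unique elements.
\emph{SIAM Journal on Computing}, 20(2):270--277, 1991.

\bibitem[BEHW87]{BEHW87}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K.~Warmuth.
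Occam's razor.
\emph{Information Processing Letters}, 24(6):377--380, 1987.

\bibitem[CGS22]{CGS22}
A.~Chakrabarti, P.~Ghosh and M.~Stoeckl.
Adversarially robust coloring for graph streams.
In \emph{ITCS 2022}, pages 37:1--37:23. arXiv:2109.11130.

\bibitem[MW19]{MW19}
D.~M.~McKay and R.~R.~Williams.
Quadratic time-space lower bounds for computing natural functions with a random
oracle.
In \emph{ITCS 2019}.

\bibitem[PD06]{PD06}
M.~P\u{a}tra\c{s}cu and E.~D.~Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM Journal on Computing}, 35(4):932--963, 2006.

\bibitem[RU10]{RU10}
A.~Rudra and S.~Uurtamo.
Data stream algorithms for codeword testing.
In \emph{ICALP 2010}. arXiv:1004.4601.

\bibitem[YZ24]{YZ24}
H.~Yu and W.~Zhan.
Randomized vs.\ deterministic separation in time-space tradeoffs of multi-output
functions.
In \emph{ITCS 2024}, LIPIcs 287, pages 99:1--99:15. Statement numbers refer to
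arXiv:2306.15817.

\end{thebibliography}

\end{document}
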